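# A short proof of optimal nonlocal-to-local stability for p-Lévy operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foghem proved that solutions of nonlocal Dirichlet and Neumann problems for $p$-Lévy operators converge to solutions of the $p$-Laplace equation in the nonlocal energy norm itself. We give one short convexity proof for all these problems and all $1<p<\infty$. It uses only textbook facts about $L^p$ and $W^{1,p}$. In particular, we include a short proof of Ponce's compactness theorem that needs no boundary estimate.

## 1. Introduction

Let $1<p<\infty$ and $d\ge1$. Let $\nu_\varepsilon\ge0$ be radial kernels on $\mathbb R^d$ such that, as $\varepsilon\to0$,

$$
\int(1\wedge|h|^p)\,\nu_\varepsilon(h)\,dh\to1,\qquad \int_{|h|>\delta}\nu_\varepsilon(h)\,dh\to0\quad\text{for every }\delta>0. \tag{1}
$$

Thus $\int_{|h|\le\delta}|h|^p\nu_\varepsilon\to1$ for $0<\delta\le1$. We consider only $\varepsilon$ so small that the first integral in (1) lies in $[\frac12,2]$. Let $K$ be the mean of $|\omega_d|^p$ over the unit sphere, and put

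$$
L_\varepsilon u(x)=2\,\mathrm{p.v.}\!\int|u(x)-u(y)|^{p-2}(u(x)-u(y))\,\nu_\varepsilon(x-y)\,dy .
$$

**Known results.** Bourgain, Brezis and Mironescu [2] found the limit of the associated energies and proved compactness for monotone kernels. Ponce [11] removed the monotonicity assumption for $d\ge2$ and weakened it for $d=1$. Foghem [6] proved that solutions of the Dirichlet and Neumann problems for $K^{-1}L_\varepsilon$ converge in $L^p$ to those for $-\Delta_p$. The main theorem of [7] upgrades this to convergence in the $\varepsilon$-dependent energy norm, called *optimal convergence*.

The proof in [7] is the only one I know, and the sequel [8] follows the same scheme. Besides the convergence of energies, it uses:

1. Ponce's compactness theorem, whose proof combines interior compactness with a separate estimate near the boundary;
2. uniform Poincaré inequalities from [6], followed by separate a priori estimates for the Dirichlet and Neumann problems;
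3. a "demi-convergence" theorem for the nonlinear forms, proved by Taylor expansion;
4. quantitative monotonicity inequalities, treated separately for $p<2$ and $p\ge2$.

**What is new.** Two arguments replace these four ingredients.

* *We rescale the error to have norm at most one.* Convexity preserves the one inequality that we need, and uniform convexity of $L^p$ then gives convergence in norm. This removes items 2–4. Only unbounded domains still need a Friedrichs inequality, which we prove in a few lines.
* *We prove compactness by averaging over the sum of two directions in an interior cone.* This sum has a density, so the average is a compact convolution operator. Interior and boundary points are treated alike. This replaces item 1.

The argument also removes two side conditions from the Dirichlet theorems of [7]; see Section 5.

**Credit.** Lemmas 1 and 2 are essentially known [2, 11] and are proved here for completeness. The mollification in Lemma 2 is an idea of E. Stein, reported in [3]. Lemma 3 is Ponce's theorem. Chaining of translations appears in [2, 11], and comparison with compact convolution operators appears, for example, in [10]. Localizing a minimizer by convexity is a familiar device in statistics [9]. Upgrading convergence by uniform convexity is the classical Radon–Riesz argument.

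**Tools.** Besides elementary properties of Sobolev functions, we use the following.

* *Uniform convexity of $L^p$* [5]. If $\limsup\|F_j\|_p\le a$, $\limsup\|G_j\|_p\le a$ and $\liminf\|\frac12(F_j+G_j)\|_p\ge a$, then $\|F_j-G_j\|_p\to0$.
* *The Kolmogorov–Riesz theorem* [4, Theorem 4.26]. If $\mathcal F\subset L^p(\mathbb R^d)$ is bounded and $\sup_{f\in\mathcal F}\|f(\cdot+h)-f\|_p\to0$ as $h\to0$, then $\mathcal F$ is precompact in $L^p(A)$ for every bounded measurable $A$.
* *Sobolev extension* [1, Chapter 5]. If $\Omega$ is bounded and Lipschitz, every function in $W^{1,p}(\Omega)$ extends to $W^{1,p}(\mathbb R^d)$.

## 2. The theorem

For measurable $Q\subset\mathbb R^d\times\mathbb R^d$ define

$$
[v]_{\varepsilon,Q}=\Big(\frac1K\iint_Q|v(x)-v(y)|^p\,\nu_\varepsilon(x-y)\,dx\,dy\Big)^{1/p}.
$$

Let $\Omega\subset\mathbb R^d$ be open. We treat four problems at once. A *slab* is a set $\{|x\cdot e|\le R\}$ with $|e|=1$ and $R>0$.

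| Problem | $\Omega$ | $Q$ | Constraint |
|---|---|---|---|
| (N) Neumann | bounded, connected, Lipschitz | $(\Omega^c\times\Omega^c)^c$ | $\int_\Omega v=0$ |
| (R) regional Neumann | bounded, connected, Lipschitz | $\Omega\times\Omega$ | $\int_\Omega v=0$ |
| (D) Dirichlet | bounded | $(\Omega^c\times\Omega^c)^c$ | $v=0$ a.e. on $\Omega^c$ |
| (S) Dirichlet | contained in a slab | $(\Omega^c\times\Omega^c)^c$ | $v=0$ a.e. on $\Omega^c$ |

With $Q$ as in the table, write

$$
[v]_\varepsilon=[v]_{\varepsilon,Q},\qquad \|v\|_\varepsilon=\|v\|_{L^p(\Omega)}+[v]_\varepsilon .
$$

Let $X_\varepsilon$ be the space of measurable $v:\mathbb R^d\to\mathbb R$ with $\|v\|_\varepsilon<\infty$. Let $V_\varepsilon\subset X_\varepsilon$ and $V\subset W^{1,p}(\mathbb R^d)$ be the subspaces defined by the constraint. Lemma 1 below shows that $W^{1,p}(\mathbb R^d)\subset X_\varepsilon$, so $V\subset V_\varepsilon$.

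We make three assumptions.

**(H1)** The functions $b_\varepsilon\in X_\varepsilon$ and $b\in W^{1,p}(\mathbb R^d)$ satisfy $\|b_\varepsilon-b\|_\varepsilon\to0$. They carry the Dirichlet data, and are zero in (N) and (R).

**(H2)** The linear functionals $\ell_\varepsilon$ on $V_\varepsilon$ and $\ell$ on $V$ have the following property along every sequence $\varepsilon\to0$. If $z_\varepsilon\in V_\varepsilon$, $z\in V$, $\sup\|z_\varepsilon\|_\varepsilon<\infty$ and $z_\varepsilon\to z$ in $L^p(\Omega)$, then $\ell_\varepsilon(z_\varepsilon)\to\ell(z)$. In (S), we require this also when $z_\varepsilon\to z$ only weakly in $L^p(\Omega)$.

**(H3)** If $d=1$, then in (N), (R) and (D) we assume Ponce's condition [11], in this form. There are $\theta_0\in(0,1)$ and measurable $\tilde\nu_\varepsilon\ge0$ with

$$
\tilde\nu_\varepsilon(h)\le\nu_\varepsilon(\theta h)\quad(\theta_0\le\theta\le1),\qquad \liminf_{\varepsilon\to0}\int(1\wedge|h|^p)\,\tilde\nu_\varepsilon(h)\,dh>0 .
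$$

For example, (H3) holds if $\nu_\varepsilon(\theta h)\ge c_0\nu_\varepsilon(h)$ for $\theta_0\le\theta\le1$ and a fixed $c_0>0$. This includes all radially nonincreasing kernels.

**Theorem.** *Assume (1) and (H1)–(H3). Let $v_\varepsilon$ minimize $J_\varepsilon$ on $V_\varepsilon$ and let $v$ minimize $J$ on $V$, where*

$$
J_\varepsilon(\phi)=\tfrac1p[b_\varepsilon+\phi]_\varepsilon^p-\ell_\varepsilon(\phi),\qquad J(\phi)=\tfrac1p\|\nabla(b+\phi)\|_{L^p(\Omega)}^p-\ell(\phi).
$$

*Put $u_\varepsilon=b_\varepsilon+v_\varepsilon$ and $u=b+v$. Then, for every $\bar u\in W^{1,p}(\mathbb R^d)$ that equals $u$ on $\Omega$,*

$$
\|u_\varepsilon-\bar u\|_\varepsilon\to0 .
$$

*In (N), (D) and (S), also $[u_\varepsilon]_{\varepsilon,\Omega\times\Omega^c}\to0$.*

Section 5 derives the statements of [7] from this theorem.

## 3. Limits and compactness

**Lemma 1.** *Let $w\in W^{1,p}(\mathbb R^d)$. Then $[w]_{\varepsilon,\mathbb R^{2d}}\le C\|w\|_{W^{1,p}}$ with $C=C(d,p)$. For every open set $U$,*

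$$
[w]_{\varepsilon,U\times U}\to\|\nabla w\|_{L^p(U)},\qquad [w]_{\varepsilon,U\times U^c}\to0 .
$$

*In particular, $[w]_\varepsilon\to\|\nabla w\|_{L^p(\Omega)}$ in all four problems.*

*Proof.* The bound follows from $\|w(\cdot+h)-w\|_p\le2(1\wedge|h|)\|w\|_{W^{1,p}}$. By this bound and density, we may assume $w\in C_c^\infty(B_R)$ for some $R$.

Fix $x\in U$. We have $|w(x+h)-w(x)|^p=|\nabla w(x)\cdot h|^p+o(|h|^p)$ as $h\to0$. Since $\nu_\varepsilon$ is radial,

$$
\int_{|h|\le\delta}|\nabla w(x)\cdot h|^p\,\nu_\varepsilon(h)\,dh=K|\nabla w(x)|^p\int_{|h|\le\delta}|h|^p\,\nu_\varepsilon(h)\,dh .
$$

Take $\delta<\operatorname{dist}(x,U^c)$, let $\varepsilon\to0$ using (1), and then let $\delta\to0$. We find that $\int|w(y)-w(x)|^p\nu_\varepsilon(y-x)\,dy$ tends to $K|\nabla w(x)|^p$ when taken over $U$, and to $0$ when taken over $U^c$.

These integrals are bounded uniformly in $x$ and $\varepsilon$, so dominated convergence applies on $U\cap B_{R+1}$. The points $x\notin B_{R+1}$ contribute at most $\|w\|_p^p\int_{|h|>1}\nu_\varepsilon\to0$. ∎

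**Lemma 2.** *Let $U$ be open and $\varepsilon_j\to0$. Suppose that $f_j\rightharpoonup f$ in $L^p(U)$ and $\Lambda=\liminf[f_j]_{\varepsilon_j,U\times U}<\infty$. Then $f\in W^{1,p}(U)$ and $\|\nabla f\|_{L^p(U)}\le\Lambda$.*

*Proof.* Extend the functions by zero. Take an open set $A\Subset U$, a cutoff $\chi\in C_c^\infty(\mathbb R^d)$ equal to $1$ on $A$, and a standard mollifier $\eta$ with $A-\operatorname{supp}\eta\subset U$.

By weak convergence, $\eta*f_j$ and its gradient converge pointwise and boundedly. Hence $\chi(\eta*f_j)\to\chi(\eta*f)$ in $W^{1,p}(\mathbb R^d)$. The bound and the limit in Lemma 1, followed by Jensen's inequality, give

$$
\|\nabla(\eta*f)\|_{L^p(A)}=\lim_j\,[\eta*f_j]_{\varepsilon_j,A\times A}\le\liminf_j\,[f_j]_{\varepsilon_j,U\times U}=\Lambda .
$$

Shrink the mollifier. Since $p>1$, we get $f\in W^{1,p}(A)$ and $\|\nabla f\|_{L^p(A)}\le\Lambda$. Now let $A\uparrow U$. ∎

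**Lemma 3.** *Let $U$ be a bounded Lipschitz open set and $\varepsilon_j\to0$. If $d=1$, assume the condition in (H3). If $\|f_j\|_{L^p(U)}\le1$ and $[f_j]_{\varepsilon_j,U\times U}\le1$, then $(f_j)$ is precompact in $L^p(U)$.*

*Proof.* Cover $U$ by finitely many open sets $A\subset U$, each satisfying

$$
A+(\Gamma\cap B_\rho)\subset U
$$

for some $\rho\in(0,1)$ and some rotation $\Gamma$ of a convex cone $\{h_d>L|h'|\}$. This is possible because $\overline U$ is compact and its boundary is locally a Lipschitz graph. It suffices to prove precompactness in $L^p(A)$ for each such $A$.

*A measure on directions.* If $d\ge2$, let $\sigma$ be normalized surface measure on $\Gamma\cap\mathbb S^{d-1}$, and put $\tilde\nu_\varepsilon=\nu_\varepsilon$. If $d=1$, let $\sigma$ be normalized length on $\Gamma\cap\{\theta_0\le|\omega|\le1\}$. There is a constant $C_0$ such that, for every Borel function $\Phi\ge0$,

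$$
\iint\Phi(|h|\omega)\,d\sigma(\omega)\,\tilde\nu_\varepsilon(h)\,dh\le C_0\int\Phi(h)\,\nu_\varepsilon(h)\,dh. \tag{2}
$$

For $d\ge2$ this follows from polar coordinates. For $d=1$, use $\tilde\nu_\varepsilon(h)\le\nu_\varepsilon(|\omega|h)$ and rescale $h$, which gives $C_0=2/\theta_0$.

The image of $\sigma\otimes\sigma$ under $(\omega,\omega')\mapsto\omega+\omega'$ has a density $k\in L^1(\mathbb R^d)$. This is clear for $d=1$. For $d\ge2$, the differential of this map has range $\omega^\perp+(\omega')^\perp$, so the map is a submersion outside the null set $\{\omega'=\pm\omega\}$.

Extend functions on $U$ by zero, and define

$$
T_tf(x)=\int f(x+ty)\,k(y)\,dy .
$$

Then $\|T_tf\|_p\le\|f\|_p$ and $\|T_tf(\cdot+h)-T_tf\|_p\le\|k(\cdot-h/t)-k\|_1\|f\|_p$. Fix $0<\delta<\rho/4$. By Kolmogorov–Riesz, the set

$$
\mathcal K_\delta=\{T_tf_j:\ j\ge1,\ \delta\le t\le2\delta\}
$$

is precompact in $L^p(A)$. We show that $f_j$ is within $O(\delta)$ of this set for all large $j$.

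*One good step length.* Put

$$
N_j(h)=\|f_j(\cdot+h)-f_j\|_{L^p(U\cap(U-h))},\qquad F_j(r)=\int N_j(r\omega)\,d\sigma(\omega).
$$

Jensen's inequality and (2) give

$$
\int F_j(|h|)^p\,\tilde\nu_{\varepsilon_j}(h)\,dh\le C_0\int N_j(h)^p\,\nu_{\varepsilon_j}(h)\,dh\le C_0K .
$$

By (1), (H3) and $\tilde\nu_\varepsilon\le\nu_\varepsilon$, there is $\alpha>0$, independent of $\delta$, such that $\int_{|h|\le\delta}|h|^p\tilde\nu_{\varepsilon_j}>\alpha$ for all large $j$. For each such $j$ there is therefore $r\in(0,\delta]$ with

$$
F_j(r)\le Mr,\qquad M=(C_0K/\alpha)^{1/p}.
$$

*Walking in two directions.* Let $n=\lceil\delta/r\rceil$ and $t=nr\in[\delta,2\delta]$. Starting at $x\in A$, take $n$ steps $r\omega$ and then $n$ steps $r\omega'$. The walk stays in $U$, because $\Gamma$ is a convex cone and $2t<\rho$. The triangle inequality gives

$$
\|f_j(\cdot+t\omega+t\omega')-f_j\|_{L^p(A)}\le nN_j(r\omega)+nN_j(r\omega').
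$$

Averaging with respect to $\sigma\otimes\sigma$, we obtain

$$
\|T_tf_j-f_j\|_{L^p(A)}\le2nF_j(r)\le2Mt\le4M\delta .
$$

So all but finitely many $f_j$ lie within $4M\delta$ of the precompact set $\mathcal K_\delta$. Since $M$ does not depend on $\delta$, the sequence is totally bounded in $L^p(A)$. ∎

## 4. Proof of the theorem

**Step 1: rescale the error.** Put $w_\varepsilon=b_\varepsilon+v$ and $a=\|\nabla u\|_{L^p(\Omega)}$. By (H1) and Lemma 1,

$$
\|w_\varepsilon-u\|_\varepsilon\to0,\qquad[w_\varepsilon]_\varepsilon\to a .
$$

Define

$$
z_\varepsilon=\frac{v_\varepsilon-v}{\max\{1,\|v_\varepsilon-v\|_\varepsilon\}}\in V_\varepsilon,\qquad\text{so that}\qquad\|z_\varepsilon\|_\varepsilon=\min\{1,\|u_\varepsilon-w_\varepsilon\|_\varepsilon\}.
$$

We will prove $\|z_\varepsilon\|_\varepsilon\to0$. It suffices to do so along a subsequence of any given sequence $\varepsilon\to0$, so we pass to subsequences freely.

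The point $v+z_\varepsilon$ lies on the segment from $v$ to the minimizer $v_\varepsilon$. By convexity, $J_\varepsilon(v+z_\varepsilon)\le J_\varepsilon(v)$, that is,

$$
[w_\varepsilon+z_\varepsilon]_\varepsilon^p\le[w_\varepsilon]_\varepsilon^p+p\,\ell_\varepsilon(z_\varepsilon). \tag{3}
$$

**Step 2: extract a limit.** Along a subsequence, $z_\varepsilon$ converges in $L^p(\Omega)$ to some $z\in V$, weakly in (S) and strongly otherwise.

In (N) and (R), Lemmas 3 and 2 give a strong limit that belongs to $W^{1,p}(\Omega)$ and has mean zero. Extend it to $\mathbb R^d$.

In (D) and (S), $z_\varepsilon$ vanishes outside $\Omega$, so $\|z_\varepsilon\|_{L^p(\mathbb R^d)}+[z_\varepsilon]_{\varepsilon,\mathbb R^{2d}}\le1$. Take a weak limit $z$ in $L^p(\mathbb R^d)$. It vanishes outside $\Omega$, and belongs to $V$ by Lemma 2 with $U=\mathbb R^d$. In (D), Lemma 3 on a ball containing $\Omega$ makes the convergence strong.

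**Step 3: the limit is zero.** Pass to the limit in (3), using Lemma 2 and (H2):

$$
\|\nabla(u+z)\|_{L^p(\Omega)}^p\le a^p+p\,\ell(z).
$$

This says that $J(v+z)\le J(v)$. Since $v$ is a minimizer and $\xi\mapsto|\xi|^p$ is strictly convex, $\nabla z=0$ a.e. on $\Omega$.

In (N) and (R), connectedness and the zero mean give $z=0$ on $\Omega$. In (D) and (S), we also have $\nabla z=0$ a.e. on $\Omega^c$, since the gradient of a Sobolev function vanishes a.e. on its zero set. So $z$ is constant on $\mathbb R^d$, and hence zero. In every case, (H2) now gives $\ell_\varepsilon(z_\varepsilon)\to0$.

**Step 4: uniform convexity.** By Step 1, by (3), and by Lemma 2, respectively,

$$
[w_\varepsilon]_\varepsilon\to a,\qquad\limsup\,[w_\varepsilon+z_\varepsilon]_\varepsilon\le a,\qquad\liminf\,[w_\varepsilon+\tfrac12z_\varepsilon]_\varepsilon\ge a .
$$

The seminorm $[\phi]_\varepsilon$ is the norm of $(\phi(x)-\phi(y))(\nu_\varepsilon(x-y)/K)^{1/p}$ in the fixed space $L^p(Q)$. Uniform convexity of that space gives $[z_\varepsilon]_\varepsilon\to0$.

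In (N), (R) and (D) we already know that $\|z_\varepsilon\|_{L^p(\Omega)}\to0$. In (S), let $\Omega\subset\{|x\cdot e|\le R\}$, take $h\ne0$ with $|h\cdot e|\ge|h|/2$, and put $n=\lceil4R/|h|\rceil$. Then $z_\varepsilon$ and $z_\varepsilon(\cdot+nh)$ have essentially disjoint supports, so

$$
\|z_\varepsilon\|_p\le\|z_\varepsilon(\cdot+nh)-z_\varepsilon\|_p\le n\|z_\varepsilon(\cdot+h)-z_\varepsilon\|_p\le\frac{4R+1}{1\wedge|h|}\,\|z_\varepsilon(\cdot+h)-z_\varepsilon\|_p .
$$

Take $p$-th powers and integrate over these $h$ against $(1\wedge|h|^p)\nu_\varepsilon(h)\,dh$. This measure is radial, so these $h$ carry a fixed positive fraction of its mass. Hence $\|z_\varepsilon\|_p\le C[z_\varepsilon]_\varepsilon\to0$.

**Conclusion.** We have shown $\|z_\varepsilon\|_\varepsilon\to0$, and therefore $\|u_\varepsilon-u\|_\varepsilon\to0$. If $\bar u=u$ on $\Omega$, then $\|\bar u-u\|_\varepsilon\to0$ by Lemma 1. Finally, in (N), (D) and (S), Lemma 1 gives

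$$
[u_\varepsilon]_{\varepsilon,\Omega\times\Omega^c}\le[u_\varepsilon-u]_\varepsilon+[u]_{\varepsilon,\Omega\times\Omega^c}\to0 .\qquad∎
$$

## 5. The statements of [7]

Uniformly in $\varepsilon$, our $\|\cdot\|_\varepsilon$ is equivalent to the norm of $W^p_{\nu_\varepsilon}(\Omega)$ in (R). In the other cases it is equivalent to the larger seminorm of $W^p_{\nu_\varepsilon}(\Omega|\mathbb R^d)$. The cross energy $\mathcal E^\varepsilon_{cr}(\phi,\phi)$ of [7] equals $K[\phi]^p_{\varepsilon,\Omega\times\Omega^c}$.

The weak formulations in [7] say that the first variations of the convex functionals $J_\varepsilon$ and $J$ vanish. Weak solutions are therefore minimizers.

The "asymptotic weak convergence" of the data in [7], and its strong variant for slabs, imply (H2). Those conditions are stated for full families $(z_\varepsilon)$. To apply them along a sequence, set $z_\varepsilon=z$ for all other $\varepsilon$.

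**Neumann problems I and II** [7, Theorems 5.1 and 5.2]. For the first, use (N) with

$$
\ell_\varepsilon(\phi)=\langle f_\varepsilon,\phi\rangle+\langle g_\varepsilon,\phi|_{\Omega^c}\rangle,\qquad\ell(\phi)=\langle f,\phi|_\Omega\rangle+\langle g,\phi|_{\partial\Omega}\rangle .
$$

For the second, use (R) and omit the terms with $g_\varepsilon$ and $g$.

**Dirichlet problems I, II and III** [7, Theorems 5.6, 5.8 and 5.9]. Use (D) or (S), with $\ell_\varepsilon=f_\varepsilon$ and $\ell=f$. In these theorems $\partial\Omega$ is at least continuous. Hence a function lies in $W^{1,p}_0(\Omega)$ exactly when its zero extension lies in $W^{1,p}(\mathbb R^d)$ [1, Theorem 5.29]. That is, $V=W_0^{1,p}(\Omega)$.

In I and II, let $b\in W^{1,p}(\mathbb R^d)$ extend the datum $g$. The hypothesis is that $g_\varepsilon-g\to0$ in the nonlocal trace norm, which is defined as the infimum of the norms of all extensions. So $g_\varepsilon-g$ has extensions $e_\varepsilon$ with $\|e_\varepsilon\|_\varepsilon\to0$, and $b_\varepsilon=b+e_\varepsilon$ satisfies (H1).

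In III, the hypothesis is $\|g_\varepsilon-g\|_{W^p_{\nu_\varepsilon}(\mathbb R^d)}\to0$. Take $b_\varepsilon=g_\varepsilon$ and $b=g$. Since $u_\varepsilon-u=g_\varepsilon-g$ on $\Omega^c$, the theorem also gives $\|u_\varepsilon-u\|_{W^p_{\nu_\varepsilon}(\mathbb R^d)}\to0$.

We obtain slightly more than [7]. On slabs, convergence holds in the full norm without the assumption $g_\varepsilon=g$. In III, the assumption "$g=0$ or $|\partial\Omega|=0$" is not needed.

**The fractional $p$-Laplacian** [7, Section 6]. Take $s=1-\varepsilon$ and $\nu_\varepsilon(h)=\frac12K\widetilde C_{d,p,s}|h|^{-d-sp}$, so that $K^{-1}L_\varepsilon=(-\Delta)^s_p$. The normalizing constant of [7] satisfies $K\widetilde C_{d,p,s}/(1-s)\to2p/|\mathbb S^{d-1}|$, which gives (1). The kernel is radially decreasing, so (H3) holds.

**Two corrections to the printed statements.**

1. The condition for $d=1$ is printed in [7, (5.1)] as $\nu_\varepsilon(\theta x)\ge c_0$ for all $x\in\mathbb R$. No kernel satisfying (1) has this property. The condition is there to invoke Ponce's theorem, and we have used his condition (H3) in its place.

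2. Dirichlet problem II and its fractional version also list $L^p_{\rm loc}$ convergence outside $\Omega$. There $u_\varepsilon-u=g_\varepsilon-g$, so this holds exactly when the data converge in that sense. It does not follow from convergence in the trace norm. Indeed, take $g=0$ and let $g_\varepsilon$ be a fixed nonzero $\varphi\in C_c^\infty(\mathbb R^d\setminus\overline\Omega)$. Then $\|\varphi\|_\varepsilon\to0$ by Lemma 1.
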